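\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Sym{\mathcal{S}}
\newcommand\tr{\mathrm{tr}}
\newcommand\sums{\mathrm{sum}^*}
\newcommand\bal{\mathrm{bal}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\lam{\lambda}
\newcommand\va{\mathbf{a}}
\newcommand\vd{\mathbf{d}}
\newcommand\ve{\mathbf{e}}
\newcommand\vp{\mathbf{p}}
\newcommand\vq{\mathbf{q}}
\newcommand\vu{\mathbf{u}}
\newcommand\vz{\mathbf{z}}
\def\dotcup{\,\dot\cup\,}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand\rk{\medskip\noindent{\sc Remark.} }

\begin{document}

\title[Balancing integer matrices]{A short proof of the balancing theorem\\ for multigraphs and integer matrices}
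\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balancing index of a square integer matrix $A$ is the least positive coefficient sum in an integer combination of permuted copies of $A$ having the form $aI+bJ$. A theorem of del Valle and Dukes computes this index from a lattice in $\Z^7$. We give a short, self-contained proof. One linear identity collects all the error in an approximate balancing on a single triangle, and one transposition finishes the job. The theorem for multigraphs and a closed formula for simple graphs follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an $n\times n$ integer matrix. For $\sigma$ in the symmetric group $\Sym_n$, let $A^\sigma$ be the copy of $A$ with entries $A_{\sigma(i),\sigma(j)}$. A \emph{balancing} of $A$ is an integer combination $\sum_\sigma c_\sigma A^\sigma$ of the form $aI+bJ$, where $J$ is the all-ones matrix, and its \emph{size} is $\sum_\sigma c_\sigma$. The sizes that occur form an ideal of $\Z$ containing $n!$. Its positive generator is the \emph{balancing index} $\bal(A)$.

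For the adjacency matrix of a graph $G$, a balancing is a signed $G$-decomposition of some $\lam K_n$. Wilson \cite{Wilson} settled existence when $G$ has two isolated vertices, and Wilson and Wong \cite{WW} found diagonal forms for the associated incidence matrices of simple graphs and certain multigraphs. Cameron and Cioab\u{a} \cite{CC} asked for a simple way to calculate the eventual period of those $\lam$ admitting an unsigned decomposition, which is the least positive $\lam$ admitting a signed one. The problem for arbitrary matrices was solved by del Valle and Dukes \cite{dVD}. Their main result, \cite[Theorem 4.5]{dVD}, reads off $\bal(A)$ from a `local lattice' in $\Z^7$. (All numbered references to \cite{dVD}, and all our comments on it, concern the arXiv version.)

Our purpose is to give a simpler proof of that result, which appears below in full generality as Theorem~\ref{thm:main}. It has the following consequence for graphs.

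\begin{thm}[cf.\ {\cite[Theorem 1.1]{dVD}} and \cite{WW}]
\label{thm:graphs}
Let $G$ be a simple graph with $n\ge3$ vertices, $e>0$ edges and degrees $d_1,\dots,d_n$. If $G$ is regular, set $\alpha=0$. If not, set $\alpha=(2e-rn)/q$, where $q$ is the gcd of the differences $d_i-d_j$ and $r$ is the common residue of the degrees modulo $q$. Set $\beta=ab$ if $G$ is $K_{a,b}$ or $K_a\dotcup K_b$ with $a,b\ge 0$, and $\beta=2e$ otherwise. Then $\lam K_n$ has a signed $G$-decomposition exactly when $\lam$ is a multiple of
$$\lam_{\min}=\frac{2e}{\gcd(n(n-1),\,\alpha(n-1),\,\beta)}.$$
\end{thm}

This makes a small correction to the exceptional cases in \cite[Theorem 1.1]{dVD}, explained in Section~\ref{sec:graphs}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original. It builds an approximate balancing and then shows that one of least `variance' is exact. That step needs a special basis and a norm for an auxiliary lattice $\Phi$, two divisibility relations between $\Phi$ and a triangle invariant $h$, and a case analysis of alternating sequences that calls on a separate proof for multigraphs. We need none of these. We write the error as an explicit sum of triangles through one vertex and slide them all onto the same triangle. Passing from the resulting combination $K$ to $2K-K^{(12)}$ triples the error, which is just what the parity condition in the lattice allows us to cancel.

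The other ingredients are borrowed, though we prove everything we use. The lattice, the vertex potentials, the two signed sums in Lemma~\ref{lem:null} and the starting combination \eqref{eq:start} come from \cite{dVD}, in some cases in simplified form. The four-term sum is a `pod' in the sense of Graver and Jurkat \cite{GJ}. Null combinations of permutations are studied by Dukes and Penner \cite{DP}. The same rectangle and triangle moves are standard for contingency tables with zero diagonal \cite{AT}, and our identity \eqref{eq:expand} is a variant of the familiar expansion of a flow in the fundamental cycles of a star.

Section 2 defines the local data and proves three short lemmas. Section 3 proves the main theorem. Section 4 specializes it to multigraphs, simple graphs and $3\times3$ matrices, and Section 5 closes with some brief comments.

\section{Preliminaries}

\subsection{Notation}

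Assume $n\ge4$ unless stated otherwise. Congruence modulo $0$ means equality. It is convenient to handle opposite entries of a matrix $X$ together, so for $i\ne j$ we put
$$X(i,j)=(X_{ij},X_{ji}),\qquad \vd_i(X)=\sum_{j\ne i}X(i,j).$$
Thus $\vd_i(X)$ lists the $i$th off-diagonal row and column sums. We abbreviate $\vd_i(A)$ to $\vd_i$. For a pair $\vu$, let $E_{ij}(\vu)$ be the matrix $X$ with $X(i,j)=\vu$ and all other entries zero.

Write $\sums(X)$ for the sum of the off-diagonal entries, and $\overline A$ for the average of all copies $A^\sigma$. Any combination $\sum_\sigma c_\sigma A^\sigma$ of size $C$ has the same trace and the same $\sums$ as $C\overline A$. So it is a balancing if and only if it equals $C\overline A$, whose diagonal and off-diagonal entries are, respectively,
\begin{equation}
\label{eq:mulam}
\mu=\frac{C\,\tr(A)}{n}\qquad\text{and}\qquad \lam=\frac{C\,\sums(A)}{n(n-1)}.
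\end{equation}

\subsection{The primitivity lattice and potentials}

The \emph{primitivity lattice} $\Phi\subseteq\Z^2$ of $A$ is generated by the pairs
\begin{equation}
\label{eq:gen}
A(i,x)-A(j,x)-A(i,y)+A(j,y),\qquad i,j,x,y\text{ distinct}.
\end{equation}
A \emph{cell} is an ordered pair of distinct elements of $\{2,\dots,n\}$. A \emph{rook move} passes from one cell to another by changing one coordinate.

\begin{lemma}
\label{lem:rook}
Any two cells are joined by a sequence of rook moves.
\end{lemma}

\begin{proof}
Cells in the same row are one move apart. Rows $i$ and $i'$ are linked by the move $(i,j)\to(i',j)$, for any $j\notin\{1,i,i'\}$.
\end{proof}

\begin{lemma}
\label{lem:pot}
There are $\vp_i,\vq_i\in\Z^2$ such that $A(i,j)\equiv\vp_i+\vq_j\pmod\Phi$ for all $i\ne j$.
\end{lemma}

\begin{proof}
For a cell $(i,j)$, let $\vz_{ij}=A(i,1)+A(1,j)-A(i,j)$. A rook move changes $\vz_{ij}$ by a generator \eqref{eq:gen}, so every $\vz_{ij}$ is congruent to $\vz:=\vz_{32}$. Take $\vp_1=\vz$, $\vq_1=\mathbf 0$, and $\vp_i=A(i,1)$, $\vq_i=A(1,i)-\vz$ for $i>1$.
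\end{proof}

Put $\ve_i=\vp_i+\vq_i$. By Lemma~\ref{lem:pot},
\begin{equation}
\label{eq:e}
\ve_i\equiv A(i,y)+A(x,i)-A(x,y)\pmod\Phi\qquad\text{whenever $i,x,y$ are distinct}.
\end{equation}
Only the class of $\ve_i$ modulo $\Phi$ will matter. The pair $(e_i^+,e_i^-)$ of \cite{dVD} is $\ve_i$ for $i>1$, and is $\vz_{23}\equiv\ve_1$ for $i=1$.

\subsection{Triangles and marginals}

For distinct $i,x,y$, define
$$t_{ixy}(X)=X_{ix}+X_{xy}+X_{yi}-X_{xi}-X_{yx}-X_{iy},\qquad
\tau_i(X)=\sum_{\substack{x<y\\ x,y\ne i}}t_{ixy}(X).$$
Let $h$ be the gcd of all $t_{ixy}(A)$. Each $t_{ixy}(A)$ is congruent to $0$ or $h$ modulo $2h$, and the triple $\{i,x,y\}$ is \emph{bad} if $t_{ixy}(A)\not\equiv0\pmod{2h}$. Let $s_i\in\{0,1\}$ be the parity of the number of bad triples containing $i$. Then $\tau_x(A^\sigma)\equiv hs_{\sigma(x)}\pmod{2h}$. If $h=0$, every $s_i$ is $0$.

The \emph{marginal at $x$} of a list of integer coefficients $(c_\sigma)$ is the vector $(C_1,\dots,C_n)$ with $C_i=\sum_{\sigma(x)=i}c_\sigma$. If $K=\sum_\sigma c_\sigma A^\sigma$ has this marginal at $x$, then by linearity its size is $\sum_iC_i$ and
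\begin{equation}
\label{eq:marg}
K_{xx}=\sum_iC_iA_{ii},\qquad \vd_x(K)=\sum_iC_i\vd_i,\qquad \tau_x(K)\equiv h\sum_iC_is_i\pmod{2h}.
\end{equation}

Call $(c_\sigma)$ \emph{null} if all its marginals vanish, and let $N$ be the group of matrices $\sum_\sigma c_\sigma A^\sigma$ with $(c_\sigma)$ null. This group is closed under $X\mapsto X^\pi$, and is unchanged if $A$ is replaced by $A^\pi$. Let $\Delta$ be the matrix with
$$\Delta(1,2)=\Delta(2,3)=\Delta(3,1)=(1,-1)$$
and zeros elsewhere.

\begin{lemma}
\label{lem:null}
The group $N$ contains $h\Delta$, and it contains the \emph{rectangle}
$$E_{ix}(\vu)-E_{jx}(\vu)-E_{iy}(\vu)+E_{jy}(\vu)$$
for all distinct $i,j,x,y$ and all $\vu\in\Phi$.
\end{lemma}

\begin{proof}
Consider $\sum_{\sigma\in\Gamma}\sgn(\sigma)A^\sigma$, where $\Gamma$ is $\Sym_3$ or $\langle(12),(34)\rangle$. Every index is fixed by a transposition in $\Gamma$, so the coefficients are null. Likewise, an entry of the sum vanishes if some transposition in $\Gamma$ fixes both its indices. The remaining entries show that the first sum is $t_{123}(A)\Delta$, and that the second is the rectangle with $(i,j,x,y)=(1,2,3,4)$ and $\vu$ given by \eqref{eq:gen}. Now replace $A$ by each $A^\pi$, take integer combinations, and permute the results.
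\end{proof}

\section{General matrices}

\subsection{The local lattice}

Following \cite{dVD}, the \emph{local lattice} $\Lambda^*_A\subseteq\Z^7$ is generated by
$$(1,s_i,A_{ii},\vd_i,\ve_i)\ \ (1\le i\le n),\qquad (0,2,0,\mathbf 0,\mathbf 0),\qquad (0,0,0,\mathbf 0,\vu)\ \ (\vu\in\Phi),$$
and the \emph{test vector} is
$$\va=\left(1,\,0,\,\frac{\tr(A)}n,\,\frac{\sums(A)}n,\,\frac{\sums(A)}n,\,\frac{\sums(A)}{n(n-1)},\,\frac{\sums(A)}{n(n-1)}\right).$$
With $\mu,\lam$ as in \eqref{eq:mulam}, the condition $C\va\in\Lambda^*_A$ says that there are integers $C_1,\dots,C_n$ with sum $C$ such that
\begin{gather}
\sum_iC_iA_{ii}=\mu,\qquad \sum_iC_i\vd_i=(n-1)(\lam,\lam),\qquad \sum_iC_is_i\equiv0\pmod2,\label{eq:L1}\\
\sum_iC_i\ve_i\equiv(\lam,\lam)\pmod\Phi.\label{eq:L2}
\end{gather}

\begin{prop}
\label{prop:nec}
If $A$ has a balancing of size $C$, then $C\va\in\Lambda^*_A$.
\end{prop}

\begin{proof}
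Let $K=\sum_\sigma c_\sigma A^\sigma=C\overline A$ be the balancing, and let $(C_i)$ be its marginal at $1$. Since $\tau_1(K)=0$, \eqref{eq:marg} gives \eqref{eq:L1}. By \eqref{eq:e},
$$(\lam,\lam)=K(1,2)+K(3,1)-K(3,2)\equiv\sum_\sigma c_\sigma\ve_{\sigma(1)}=\sum_iC_i\ve_i\pmod\Phi,$$
which is \eqref{eq:L2}.
\end{proof}

\subsection{Sufficiency}

\begin{thm}[del Valle and Dukes {\cite[Theorem 4.5]{dVD}}]
\label{thm:main}
Let $A\in\Z^{n\times n}$ with $n\ge4$, and let $C\in\Z$. Then $A$ has a balancing of size $C$ if and only if $C\va\in\Lambda^*_A$. In particular, $\bal(A)$ is the least positive $C$ with $C\va\in\Lambda^*_A$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:nec}. For the other, take integers $C_i$ with sum $C$ satisfying \eqref{eq:L1} and \eqref{eq:L2}.

\smallskip
{\sc Step 1:} \emph{Match the marginals.} Choose permutations $\pi_i$ with $\pi_i(1)=i$, and put
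\begin{equation}
\label{eq:start}
K=\sum_\sigma c_\sigma A^\sigma:=\sum_{i=1}^nC_i\Big(\sum_{j=2}^nA^{\pi_i\circ(1j)}-(n-2)A^{\pi_i}\Big).
\end{equation}
For $x>1$, the permutation $\pi_i\circ(1j)$ sends $x$ to $i$ if $j=x$, and to $\pi_i(x)$ for the other $n-2$ values of $j$. Hence $(c_\sigma)$ has marginal $(C_1,\dots,C_n)$ at every $x>1$.

Consider the error $X=K-C\overline A$. As $K$ has size $C$, we have $\tr(X)=\sums(X)=0$. By \eqref{eq:marg} and \eqref{eq:L1}, for $x>1$,
\begin{equation}
\label{eq:error}
X_{xx}=0,\qquad \vd_x(X)=\mathbf 0,\qquad \tau_x(X)\equiv0\pmod{2h}.
\end{equation}
The trace then gives $X_{11}=0$. Also $X(x,y)\in\Phi$ for every cell $(x,y)$, because Lemma~\ref{lem:pot} and \eqref{eq:L2} give
$$K(x,y)\equiv\sum_\sigma c_\sigma(\vp_{\sigma(x)}+\vq_{\sigma(y)})=\sum_iC_i\ve_i\equiv(\lam,\lam)\pmod\Phi.$$

\smallskip
{\sc Step 2:} \emph{Collect the error on one triangle.} For a cell $(i,j)$, let
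$$T_{ij}(\vu)=E_{ij}(\vu)-E_{i1}(\vu)-E_{1j}(\vu).$$
Then
\begin{equation}
\label{eq:expand}
X=\sum_{1<i<j}T_{ij}\big(X(i,j)\big).
\end{equation}
Indeed, the two sides agree on the diagonal and on the cells. Both have $\vd_x=\mathbf 0$ for $x>1$, so they also agree in the first row and column.

If $\vu\in\Phi$, a rook move changes $T_{ij}(\vu)$ by a rectangle, which lies in $N$ by Lemma~\ref{lem:null}. So Lemma~\ref{lem:rook} gives $T_{ij}(\vu)\equiv T_{23}(\vu)\pmod N$, and \eqref{eq:expand} becomes
$$X\equiv T_{23}(\vu)\pmod N,\qquad\text{where }\vu=\sum_{1<i<j}X(i,j).$$
Subtracting a null list from $(c_\sigma)$ changes no marginal, so it preserves the conclusions of Step 1. We may therefore assume $X=T_{23}(\vu)$. Now $\sums(X)=0$ forces $\vu=(w,-w)$ for some $w$. That is, $K=C\overline A+w\Delta$.

\smallskip
{\sc Step 3:} \emph{Remove the triangle.} We have $t_{213}(\Delta)=-6$, while $t_{21y}(\Delta)=-2$ and $t_{23y}(\Delta)=2$ cancel for each $y>3$. The other terms of $\tau_2(\Delta)$ are zero. So $\tau_2(X)=-6w$, and \eqref{eq:error} shows that $3w$ is a multiple of $h$. Hence $3w\Delta\in N$ by Lemma~\ref{lem:null}. Since $\Delta^{(12)}=-\Delta$,
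$$C\overline A=2K-K^{(12)}-3w\Delta.$$
The right side is an integer combination of copies of $A$ of size $2C-C-0=C$.
\end{proof}

\rk The proof uses nothing about $\Phi$ beyond its generators. The norm in \cite{dVD} is taken with respect to a basis $(u_1,u_2),(u_2,u_1)$ of $\Phi$, and such a basis need not exist. For instance, $\langle(1,1),(1,-1)\rangle$ has index $2$ in $\Z^2$, whereas $u_1^2-u_2^2\ne\pm2$.

\begin{ex}
In \cite[Example 4.6]{dVD}, one has $\Phi=\langle(4,1),(1,4)\rangle$, $h=3$, and the initial error
$$X=\left[\begin{array}{rrrr}0&-24&-8&32\\-6&0&11&-5\\43&-16&0&-27\\-37&40&-3&0\end{array}\right].$$
Step 2 amounts to the sum $\vu=(11,-16)+(-5,40)+(-27,-3)=(-21,21)$. Thus $X\equiv-21\Delta\pmod N$, and here the triangle already lies in $N$.
\end{ex}

\section{Noteworthy cases}

\subsection{Multigraphs}

Identify a signed multigraph $G$ with its adjacency matrix, which is symmetric with zero diagonal. Suppose it has $e$ edges and degrees $d_i$. Then $h=0$, every $s_i$ is $0$, and $\Phi=\langle(k,k)\rangle$, where $k\ge 0$ is the \emph{index of primitivity} of \cite{WW}. By \eqref{eq:e} we may take $\ve_i=(\epsilon_i,\epsilon_i)$, where $\epsilon_i=G_{iy}+G_{xi}-G_{xy}$ for any distinct $x,y\ne i$. Modulo $k$, this is the doubled potential $2f_i$ of \cite{dVD}. Deleting the redundant coordinates in Theorem~\ref{thm:main} gives the following.

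\begin{cor}[{\cite[Theorem 3.4]{dVD}}]
\label{cor:multi}
A signed multigraph $G$ of order $n\ge4$ has a balancing of size $C$ if and only if, with $\lam=2eC/(n(n-1))$,
$$(C,\lam(n-1),\lam)\in\big\langle(1,d_1,\epsilon_1),\dots,(1,d_n,\epsilon_n),(0,0,k)\big\rangle.$$
\end{cor}

\subsection{Simple graphs}
\label{sec:graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
For $n=3$, the graphs $K_3$, $K_2\dotcup K_1$ and $K_{1,2}$ have $\lam_{\min}=1,1,2$ by inspection, as claimed. Let $n\ge4$ and $m=n(n-1)$. Since $\lam=2eC/m$, we must show that a balancing of size $C$ exists if and only if
\begin{equation}
\label{eq:two}
m\mid\alpha(n-1)C\qquad\text{and}\qquad m\mid\beta C.
\end{equation}

Consider the first two coordinates in Corollary~\ref{cor:multi}. If $G$ is regular, they impose no condition. Otherwise, subject to $\sum C_i=C$, the sum $\sum C_id_i$ ranges over $Cr+q\Z$. This set contains $2eC/n$ exactly when $n\mid\alpha C$. So these coordinates give the first condition in \eqref{eq:two}.

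Next, $k\ne1$ if and only if $G$ or its complement is some $K_{a,b}$. Indeed, the generators \eqref{eq:gen} have entries in $\{0,\pm1,\pm2\}$, so $k\ne1$ means that these entries are all even. This holds for $K_{a,b}$ and its complement. Conversely, if it holds, the proof of Lemma~\ref{lem:pot} shows that $G_{i1}+G_{1j}-G_{ij}$ has the same parity for all cells $(i,j)$. After complementing if necessary, this parity is even. The graph is then complete bipartite, with the neighbours of vertex $1$ as one part.

If $k=1$, the third coordinate says only that $\lam\in\Z$. This is the second condition in \eqref{eq:two}, since $\beta=2e$.

Suppose $k\ne1$. Complementation preserves the sizes of balancings and negates $\alpha$ modulo $n$. The case $G=K_n$ being trivial, we may assume $G=K_{a,b}$ with $a,b\ge1$. Every $\epsilon_i$ is then even. If $a,b\ge2$, we have $k=2$, and the third coordinate says that $\lam$ is even. If $G$ is a star centred at vertex $1$, then $k=0$, $\epsilon_1=2$, and all other $\epsilon_i$ vanish. Here the first two coordinates force $C_1=C/n$, so $\lam=2C_1$ is even and the third coordinate holds automatically. In both cases, the criterion is the first condition in \eqref{eq:two} together with $\lam\in2\Z$, that is, $m\mid abC$.
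\end{proof}

\rk For $K_{a,b}$ and $K_a\dotcup K_b$ with $a\ne b$, we have $\alpha\equiv\pm a\pmod n$, so our formula is the last expression in \cite[(1.2)]{dVD}. For $a=b$, \cite[Theorem 1.1]{dVD} uses $2e$ in place of $\beta=a^2$. This gives the same value for even $a$, but only half the true value for odd $a\ge3$. For example, it gives $\lam_{\min}=3$ for $K_{3,3}$, although each copy of $K_{3,3}$ meets a triangle in an even number of edges and so $\lam$ must be even. Also, the middle expression in \cite[(1.2)]{dVD} should be restricted to the bipartite graphs: for $K_2\dotcup K_3$ it equals $2$, whereas $\lam_{\min}=4$.

\subsection{The $3\times3$ case}

Theorem~\ref{thm:main} holds for $n=3$ once the last two coordinates of $\Lambda^*_A$ and $\va$ are deleted. In this case \eqref{eq:expand} has the single term $T_{23}(X(2,3))$, so no rook moves are required. Everything involving $\Phi$ can be omitted, and the rest of the proof is unchanged. This recovers the $3\times3$ criterion at the end of \cite[Section 4]{dVD}.

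\section{Conclusion}

The lattice criterion rests on the connectivity of the rook's graph, used twice. It produces the potentials in Lemma~\ref{lem:pot}, and it collects the error in Step 2. The proof also shows what the parity coordinate is for. Steps 1 and 2 reach $K=C\overline A+w\Delta$ without it, and then $K+K^{(12)}=2C\overline A$. So this coordinate accounts for at most a factor of two in $\bal(A)$.

For hypergraphs and tensors, an extension suggested in \cite{dVD}, it would be interesting to find an analogue of \eqref{eq:expand} that confines the error to a bounded set of vertices.

\end{document}
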